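\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Higher cohomology of parabolic actions]
{Higher cohomology and tame splittings of parabolic actions in some higher rank Lie groups}
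\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\GG$ be one of the groups $SL(n,\RR)$, $SO_o(n,n)$, $E_{6(6)}$, $E_{7(7)}$, $E_{8(8)}$, of rank at least two. We prove vanishing theorems in higher degree, with tame Sobolev estimates, for the smooth cohomology of discrete and continuous abelian unipotent actions on $\GG/\Gamma$. For the group of $p\times q$ unipotent blocks in $SL(n,\RR)$, and for every lattice in that group, each smooth cocycle of degree $j<\min(p,q)$ is cohomologous to a constant with a fixed loss of derivatives. This range is exact: on $SL(n,\RR)/SL(n,\ZZ)$ the cohomology in degree $\min(p,q)$ is infinite dimensional. For any abelian horospherical subgroup of $\GG$ we obtain vanishing below its Jordan rank. As an application, we construct tame splittings of the cochain complex, including the one for the linearized conjugacy equation. The proof glues primitives that are regular in only one direction by means of a microlocal partition of unity.
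\end{abstract}

\maketitle

\section{Introduction}

\subsection{Parabolic actions and their cohomology}
Let $\Gamma$ be a lattice in a semisimple Lie group $\GG$, and let $A\cong\ZZ^a\times\RR^b$ be a unipotent subgroup acting on $\GG/\Gamma$ by translations. The smooth functions form a cochain complex for this action, in degrees $0,\dots,a+b$. Its first cohomology describes cocycles and time changes. With coefficients in vector fields, the first three terms of the complex are the linearization of the local rigidity problem.

For one generator, the cohomological equation has infinitely many obstructions. They were described by Flaminio and Forni \cite{FF} for horocycle flows and by Tanis \cite{T} for horocycle maps. For several generators, the first cohomology often reduces to the constants. This was proved for continuous actions by Mieczkowski \cite{M}, Ram\'irez \cite{R1} and Wang \cite{W1}, and for discrete actions by Damjanovi\'c and Tanis \cite{DT} and by Tanis and Wang \cite{TW}.

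The paper \cite{TW} is our starting point. It shows that the equation for a single root element is not tame in $SL(n,\RR)$, but that cocycles over two orthogonal root elements have tame primitives. It also exhibits nontrivial cocycles, in degenerate principal series, for root elements taken from a single row or column.

Much less is known in higher degree. A.~and S.~Katok \cite{KK} computed the cohomology of hyperbolic actions by toral automorphisms in all degrees, and conjectured that intermediate cohomology trivializes for the other standard partially hyperbolic actions as well. For parabolic actions, the cohomology was computed by Ram\'irez \cite{R2} on quotients of products of copies of $SL(2,\RR)$, and by Cosentino and Flaminio \cite{CF} on Heisenberg nilmanifolds. Both computations use explicit models of all irreducible representations. We know of no earlier vanishing theorem beyond degree one for a parabolic action on a quotient of a simple group of higher rank.

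Higher degrees also matter for rigidity. The KAM method asks for a \emph{tame splitting}: an arbitrary $1$-cochain should differ from a coboundary by an error that is tamely bounded by its own differential. Splittings were constructed for $SL(2,\RR)\times SL(2,\RR)$ in \cite{DK,DT}, and the difficulty of finding them is discussed in \cite{CD}. Wang's local rigidity theorem for parabolic actions \cite{W2} works instead with approximations adapted to the iteration. Tame vanishing in degree two gives a tame splitting at once.

The purpose of this paper is to prove tame vanishing in higher degree for the groups considered in \cite{TW}; see Theorem~\ref{th:main}. For $p\times q$ blocks in $SL(n,\RR)$, Theorem~\ref{th:sharp} shows that the first nontrivial degree is exactly $\min(p,q)$. The dichotomy of \cite{TW} between a single row and two orthogonal roots corresponds to the values $1$ and $2$ of this number. Tame splittings are obtained in Corollary~\ref{cor:split}, and non-abelian acting groups are treated in Corollary~\ref{cor:over}.

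We now comment on the proof. In degree one, the primitive is unique. One computes it from several subgroups of $A$, and each formula shows that it is smooth along the centralizer of that subgroup. This argument goes back to Katok and Spatzier \cite{KS} and is used in \cite{R1,W1,TW}. In higher degree, different subgroups give different primitives, none of which need be smooth.

We keep all of these primitives, together with the primitives of their differences, and so on. They form a \v Cech cochain for a cover of $\fg^*\setminus\{0\}$ by cones. We then apply the collating formula of the \v Cech--de Rham complex \cite[\S9]{BT}, with a pseudodifferential partition of unity in place of the usual one.

Since the mixing is only polynomial, the integrals defining the cochain converge only in a limited range of degrees. In the last degree of that range they can diverge logarithmically. The cocycle identity removes this divergence in a weak norm, and interpolation carries the gain to every Sobolev norm.

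\section{Background, definitions, and statement of results}

\subsection{Preliminaries on cochains}
Throughout, $\GG$ is $SL(n,\RR)$ with $n\geq3$, $SO_o(n,n)$ with $n\geq4$, or a connected linear group of type $E_{6(6)}$, $E_{7(7)}$ or $E_{8(8)}$. We write $\fg$ for its Lie algebra, $D=\dim\fg$, $\Phi$ for the root system, and $X_\gamma$ for a root vector of $\gamma\in\Phi$. All roots have the same length, so orthogonal roots generate commuting copies of $SL(2,\RR)$.

A set $\Psi\subset\Phi$ is \emph{commuting} if the vectors $X_\gamma$, $\gamma\in\Psi$, commute. We denote their span by $\fn$ and put $N=\exp\fn\cong\RR^k$. Let $A$ be a closed cocompact subgroup of $N$. Choose a basis $Z_1,\dots,Z_k$ of $\fn$ such that
\[
A=\exp\bigl(\ZZ Z_1+\dots+\ZZ Z_a+\RR Z_{a+1}+\dots+\RR Z_k\bigr).
\]
We do not require the $Z_l$ to be root vectors.

Let $(\pi,\HH)$ be a unitary representation of $\GG$, with smooth vectors $\HH^\infty$ and Sobolev norms $\norm{\cdot}_s$. Set $\mathcal L_l=\pi(\exp Z_l)-1$ for $l\leq a$, and $\mathcal L_l=Z_l$ for $l>a$. The smooth cohomology $H^j(A,\HH^\infty)$ is that of the complex
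\[
C^j=\Lambda^j\fn^*\otimes\HH^\infty,\qquad d\omega=\sum_{l=1}^k Z_l^*\wedge\mathcal L_l\omega .
\]
The same formula defines the complex with coefficients in $\HH^\infty\otimes F$, where $F$ is a finite dimensional $N$-module.

Constants denoted by $C$ may depend on $\GG$, $A$, $F$ and the Sobolev orders. They never depend on $\pi$.

\subsection{Main results}
We consider the following sets $\Psi$, each with an integer $m$.
\begin{enumerate}
\item[(a)] $\GG=SL(n,\RR)$, and $\fn$ is spanned by the matrix units $E_{ab}$ with $a\in\mathcal R$ and $b\in\mathcal C$. Here $\mathcal R$ and $\mathcal C$ are disjoint sets of $p$ and $q$ indices, and $m=\min(p,q)$.
\smallskip
\item[(b)] $N$ is the unipotent radical of a parabolic subgroup and is abelian. Here $m$ is its Jordan rank, that is, the largest number of pairwise orthogonal roots in $\Psi$.
\smallskip
\item[(c)] $\Psi$ is any commuting set containing $r$ pairwise orthogonal roots. Here $m=\lceil r/2\rceil$ if $\GG=SL(n,\RR)$, and $m=\lceil r/4\rceil$ otherwise.
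\end{enumerate}

\begin{theorem}\label{th:main}
Let $\Psi$ and $m$ be as in \textup{(a)}, \textup{(b)} or \textup{(c)}, and let $A$ be any closed cocompact subgroup of $N$. Suppose that $\pi$ has no nonzero $\GG$-fixed vector and that $1\leq j<m$. Then $H^j(A,\HH^\infty)=0$.

More precisely, there is a linear map $h$ from the cocycles in $C^j$ to $C^{j-1}$ such that
\begin{equation}\label{eq:main}
dh\omega=\omega,\qquad \norm{h\omega}_s\leq C_s\norm{\omega}_{s+\sigma}\quad\text{for all }s\geq0,
\end{equation}
where $\sigma$ depends only on $\GG$.
\end{theorem}

The theorem applies to $L_0^2(\GG/\Gamma)$ for every lattice $\Gamma$. If $\Gamma$ is cocompact, it gives
\[
H^j\bigl(A,C^\infty(\GG/\Gamma)\bigr)\cong\Lambda^j\CC^k,\qquad 0\leq j<m,
\]
and every class is represented by a constant cochain.

The next result shows that the range in case (a) cannot be enlarged. For $t\in\RR$, let $\pi_t$ be the unitary degenerate principal series of $SL(n,\RR)$ whose smooth vectors are the smooth even functions on $\RR^n\setminus\{0\}$ that are homogeneous of degree $-n/2-it$. Let $\check\pi_t(g)=\pi_t({}^tg^{-1})$.

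\begin{theorem}\label{th:sharp}
In case \textup{(a)}, the space $H^m(A,\HH^\infty)$ is infinite dimensional for each $\pi_t$ if $q\leq p$, and for each $\check\pi_t$ if $p\leq q$. It is also infinite dimensional for $\HH=L_0^2(SL(n,\RR)/SL(n,\ZZ))$.
\end{theorem}

\subsection{Results for splittings and for larger groups}
In the two corollaries, $\Psi$, $m$, $A$ and $\pi$ are as in Theorem~\ref{th:main}.

\begin{corollary}\label{cor:split}
Let $F$ be a finite dimensional module on which $N$ acts unipotently. Then Theorem~\ref{th:main} holds with coefficients in $\HH^\infty\otimes F$, with $\sigma$ depending also on $\dim F$.

Moreover, for $1\leq j\leq m-2$, every $j$-cochain $\omega$ with these coefficients can be written as $\omega=du+\eta$, where $u$ and $\eta$ depend linearly on $\omega$ and
\[
\norm{u}_s\leq C_s\norm{\omega}_{s+\sigma},\qquad
\norm{\eta}_s\leq C_s\norm{d\omega}_{s+\sigma}\quad\text{for all }s\geq0.
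\]
\end{corollary}

Take $\Gamma$ cocompact, $F=\fg$ and $j=1$. For $m\geq3$, the corollary is a tame splitting of the linearized conjugacy equation on $\GG/\Gamma$, modulo the finite dimensional complex of constant vector fields. This covers, for example, every lattice in the $3\times3$ block of $SL(6,\RR)$, and the $\ZZ^5$-action generated by five orthogonal root elements of $SL(10,\RR)$.

\begin{corollary}\label{cor:over}
Let $0\leq j<m$.
\begin{enumerate}
\item Let $\fh$ be any Lie algebra with $\fn\subset\fh\subset\fg$, and let $F$ be a finite dimensional $\fh$-module on which $\fn$ acts nilpotently. Then $H^j(\fh,\HH^\infty\otimes F)=0$.
\item If a discrete subgroup $\Lambda\subset\GG$ contains a lattice of $N$ as a normal subgroup, then $H^j(\Lambda,\HH^\infty)=0$.
\end{enumerate}
\end{corollary}

For example, the real and the integer upper unitriangular subgroups of $SL(n,\RR)$ have no cohomology with coefficients in $\HH^\infty$ below degree $\lfloor n/2\rfloor$.

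\begin{remark}
We prove that the value of $m$ is optimal only in case (a). In case (c) it is not always optimal, since two orthogonal roots already suffice in degree one \cite[Theorem 2.5]{TW}. We do not address whether the coboundaries are closed in degrees $j\geq m$.
\end{remark}

The three cases of Theorem~\ref{th:main} are proved together, using the following condition.

\begin{definition}\label{def:R}
Let $j\geq1$. A commuting set $\Psi$ satisfies $(\mathrm R_j)$ if $\fg$ has a basis $Y_1,\dots,Y_D$ with the following property. For every sequence $\beta_1,\dots,\beta_j$ in $\{1,\dots,D\}$, there are pairwise orthogonal roots $\gamma_0,\dots,\gamma_j\in\Psi$ such that
\[
[Y_{\beta_l},X_{\gamma_i}]=0\qquad\text{whenever }1\leq l\leq i\leq j.
\]
\end{definition}

\begin{theorem}\label{th:crit}
If $\Psi$ satisfies $(\mathrm R_j)$, then the conclusion of Theorem~\ref{th:main} holds in degree $j$.
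\end{theorem}

\section{Representation theory}
From now on, $\pi$ has no nonzero $\GG$-fixed vector.

\subsection{Sobolev spaces}
Let $\Delta$ be the sum of the squares of a basis of $\fg$. Put $\norm{v}_s=\norm{(1-\Delta)^{s/2}v}$, and let $\HH^s$ be the corresponding space. We use the following standard facts, all with constants independent of $\pi$; see \cite[Chapter I]{Ro}.

For an integer $s\geq0$, the norm $\norm{v}_s$ is equivalent to $\sum\norm{Pv}$, where $P$ runs over the monomials of degree at most $s$ in a basis of $\fg$. The space $\HH^{-s}$ is dual to $\HH^s$. Elements of $\fg$ map $\HH^s$ to $\HH^{s-1}$, and compact subsets of $\GG$ act uniformly boundedly on each $\HH^s$. Finally, $s\mapsto\log\norm{v}_s$ is convex.

It is enough to prove \eqref{eq:main} for integer $s$, and all Sobolev orders below are integers.

\subsection{Direct decomposition under $N$}
Write
\[
\HH=\int^\oplus_{\fn^*}\HH_\xi\,d\mu(\xi),
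\]
where $Z\in\fn$ acts on $\HH_\xi$ by $i\xi(Z)$. A function $\phi$ on $\fn^*$ defines a multiplier $\phi(\xi)$. We write $\abs{v}$ for the pointwise norm of a measurable section $v$.

\begin{lemma}\label{le:mult}
Suppose that $\phi$ is smooth and that all its derivatives are bounded. For $s\geq0$, the norm of $\phi(\xi)$ on $\HH^s$ is at most $C_s\sup_{\abs{\nu}\leq C_s}\norm{\partial^\nu\phi}_\infty$.
\end{lemma}

\begin{proof}
Let $P$ be a monomial of degree at most $s$. We have $P\pi(\exp Z)=\pi(\exp Z)e^{-\ad Z}(P)$, and $e^{-\ad Z}(P)$ is a polynomial in $Z\in\fn$. For a Schwartz function $\phi$, Fourier inversion therefore gives a finite sum
\[
P\phi(\xi)=\sum_\nu(\partial^\nu\phi)(\xi)P_\nu ,
\]
where the $P_\nu$ have degree at most $s$ and do not depend on $\phi$. The general case follows by cutting off $\phi$ and passing to the limit.
\end{proof}

The next lemma is the only place where we use mixing. It is a form of the well known bounds for matrix coefficients along orthogonal roots; compare \cite{Oh}.

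\begin{lemma}\label{le:spec}
Let $\gamma_0,\dots,\gamma_j\in\Psi$ be pairwise orthogonal, let $\psi\in\fn^*$, and put $x_i=\abs{(\xi-\psi)(X_{\gamma_i})}$. If $0\leq\theta_i<1$ for all $i$, then for $v,w\in\HH^\infty$,
\[
\int\prod_{i=0}^jx_i^{-\theta_i}\,\abs{v}\,\abs{w}\,d\mu\leq C_\theta\norm{v}_{j+1}\norm{w}_{j+1}.
\]
The constant is independent of $\psi$.
\end{lemma}

\begin{proof}
Let $S\cong SL(2,\RR)$ be the subgroup attached to a root $\gamma$. It lies in a subgroup $SL(2,\RR)\ltimes\RR^2$ of $\GG$. By the Howe--Moore theorem, $\RR^2$ has no fixed vector, and hence $\pi|_S$ is tempered \cite[Chapter V]{HT}.

By \cite{CHH}, matrix coefficients of unit $SO(2)$-eigenvectors in a tempered representation are bounded by the Harish-Chandra function. Summing over $SO(2)$-types gives
\[
\abs{\langle\pi(\exp tX_\gamma)v,v\rangle}\leq C\,\frac{\log(2+\abs t)}{1+\abs t}\,\norm{v}_{S,1}^2,
\]
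where $\norm{\cdot}_{S,1}$ is the first Sobolev norm for $S$. Now integrate against a modulated Fej\'er kernel. For $c\in\RR$ and $0<\delta\leq1$, we get
\[
\int_{\abs{\xi(X_\gamma)-c}\leq\delta}\abs{v}^2d\mu
\leq C\delta\int_{\abs t\leq1/\delta}\abs{\langle\pi(\exp tX_\gamma)v,v\rangle}\,dt
\leq C\delta\log^2(2/\delta)\norm{v}_{S,1}^2 .
\]
A dyadic sum then shows that $\norm{x_i^{-\theta_i/2}v}\leq C\norm{v}_{S_i,1}$, where $S_i$ is attached to $\gamma_i$.

For $l\neq i$, bounded functions of $x_l$ commute with $S_i$. We may therefore apply this inequality for each $i$ in turn, first to truncated weights and then in the limit. This yields $\norm{\prod_ix_i^{-\theta_i/2}v}\leq C\norm{v}_{j+1}$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{A microlocal partition of unity}

\begin{lemma}\label{le:part}
Let $Y_1,\dots,Y_D$ be a basis of $\fg$. There are operators $Q_1,\dots,Q_D$ on $\bigcup_s\HH^s$, with $\sum_\alpha Q_\alpha=1$, that have the following properties.
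\begin{enumerate}
\item Each $Q_\alpha$, and each of its iterated commutators with elements of $\fg$, is bounded from $\HH^s$ to $\HH^{s-D-1}$ for every $s\in\ZZ$.
\item For all $s,b\geq0$,
\[
\norm{Q_\alpha v}_s\leq C\sum_{l\leq s+b+D+1}\norm{Y_\alpha^lv}_{-b}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal S^t$ be the space of distributions $\kappa$ on $\fg$ that have compact support in a fixed small ball about $0$ and satisfy
\[
\abs{\partial^\nu\hat\kappa(\eta)}\leq C_\nu(1+\abs\eta)^{t-\abs\nu}\qquad\text{for all }\nu.
\]
Put $\pi(\kappa)=\int\kappa(Z)\pi(\exp Z)\,dZ$. We use the elementary calculus of these conormal distributions \cite[\S18.2]{Ho}:
\begin{itemize}
\item every symbol of order $t$ agrees with some $\hat\kappa$, $\kappa\in\mathcal S^t$, up to a Schwartz function;
\item differentiation raises the order by one;
\item multiplication by a smooth function preserves the order, and lowers it by one if the function vanishes at $0$;
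\item $\mathcal S^{-t-D-1}\subset C_c^t$ for $t\geq0$.
\end{itemize}

Let $\mathcal S_\alpha^t$ consist of the $\kappa\in\mathcal S^t$ whose wave front set lies in $\{0\}\times\{\eta:\eta(Y_\alpha)\neq0\}$. The cones $\{\eta(Y_\alpha)\neq0\}$ cover $\fg^*\setminus\{0\}$. Using a conic partition of unity, we write the Dirac mass at $0$ as $\sum_\alpha\kappa_\alpha$ with $\kappa_\alpha\in\mathcal S_\alpha^0$. Set $Q_\alpha=\pi(\kappa_\alpha)$.

Let $Y\in\fg$ and $\kappa\in\mathcal S_\alpha^t$. Integration by parts gives $\pi(\kappa)Y=\pi(\kappa^Y)$ with $\kappa^Y+\partial_Y\kappa\in\mathcal S_\alpha^t$, because the invariant vector field $Y$ agrees with $\partial_Y$ at the origin. Dividing the symbol of $\kappa$ by $\eta(Y_\alpha)$, we find $\kappa'\in\mathcal S_\alpha^{t-1}$ such that $\kappa+\partial_{Y_\alpha}\kappa'$ is smooth. Hence
\[
\pi(\kappa)=\pi(\kappa')Y_\alpha+\pi(\kappa'')\qquad\text{with }\kappa''\in\mathcal S_\alpha^{t-1}.
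\]
Iterating, for every $\kappa\in\mathcal S_\alpha^0$ and every $M\geq0$ we have
\begin{equation}\label{eq:param}
\pi(\kappa)=\sum_{l\leq M}\pi(\kappa_l)Y_\alpha^l,\qquad\kappa_l\in\mathcal S^{-M}.
\end{equation}

If $M=s+b+D+1$, then $\kappa_l\in C_c^{s+b}$, so $\pi(\kappa_l)$ maps $\HH^{-b}$ to $\HH^s$. This proves (2).

If $M=D+1$, then $\kappa_l$ is continuous, so $\pi(\kappa_l)$ is bounded on every $\HH^s$. Taking the commutator with an element of $\fg$ applies a linear vector field to $\kappa$, and this preserves $\mathcal S_\alpha^0$. Thus \eqref{eq:param} also proves (1).
\end{proof}

\section{Sobolev estimates for the twisted complex}
Give $\fn$ the inner product for which $Z_1,\dots,Z_k$ is orthonormal. For $\psi\in\fn^*$, put
\[
\zeta=\xi-\psi,\qquad d_\psi\omega=\zeta\wedge\omega .
\]
Thus $id_\psi$ is the Lie algebra differential of $\fn$, twisted by a unitary character.

\begin{proposition}\label{po:twist}
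Suppose that $\Psi$ satisfies $(\mathrm R_j)$. For each $\psi$ there is a linear map $h_\psi$, defined on the $\omega\in C^j$ with $d_\psi\omega=0$, such that
\[
d_\psi h_\psi\omega=\omega,\qquad
\norm{h_\psi\omega}_s\leq C_s(1+\abs\psi)^j\norm{\omega}_{s+\sigma}\quad\text{for all }s\geq0.
\]
Here $C_s$ is independent of $\psi$, and $\sigma$ depends only on $\GG$.
\end{proposition}

The proof occupies this section. Fix the basis $Y_\alpha$ of Definition~\ref{def:R}, the operators $Q_\alpha$ of Lemma~\ref{le:part}, and a cochain $\omega\in C^j$ with $d_\psi\omega=0$. Within this section we write $d$ for $d_\psi$. The letter $\sigma_1$ denotes an integer depending only on $\GG$, which we may enlarge as we go.

\subsection{Partial primitives}
For $I\subset\{1,\dots,D\}$, let $\fn_I$ be the centralizer in $\fn$ of the vectors $Y_\alpha$, $\alpha\in I$. In particular $\fn_\emptyset=\fn$. Let $\zeta_I\in\fn_I$ be the vector representing $\zeta|_{\fn_I}$.

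Given a sequence $\beta_1,\dots,\beta_j$, put $I_i=\{\beta_1,\dots,\beta_i\}$, with $I_0=\emptyset$. Choose $\gamma_0,\dots,\gamma_j$ by $(\mathrm R_j)$, and define $x_i$ as in Lemma~\ref{le:spec}. Since $X_{\gamma_l}\in\fn_{I_i}$ for $l\geq i$, we have
\begin{equation}\label{eq:lower}
\abs{\zeta_{I_i}}\geq C^{-1}\max(x_i,x_j),\qquad 0\leq i\leq j.
\end{equation}
By Lemma~\ref{le:spec}, it follows that $\zeta_I\neq0$ almost everywhere whenever $\abs I\leq j$. For such $I$, define
\[
h_I=\frac{\iota(\zeta_I)}{\abs{\zeta_I}^2},
\]
where $\iota$ denotes contraction. Pointwise in $\xi$, we have $dh_I+h_Id=1$ and $\abs{h_I}\leq\abs{\zeta_I}^{-1}$.

A \v Cech $q$-cochain is a family $c=(c_{\ba})$ indexed by all tuples $\ba=(\alpha_0,\dots,\alpha_q)$ in $\{1,\dots,D\}$. The case $q=-1$ corresponds to the empty tuple. The \v Cech differential is
\[
(\partial c)_{\alpha_0\dots\alpha_{q+1}}=\sum_i(-1)^ic_{\alpha_0\dots\widehat{\alpha_i}\dots\alpha_{q+1}},
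\]
and it commutes with $d$. Write $I(\ba)$ for the set of entries of $\ba$. Define matrix valued multipliers by
\[
K^{-1}=1,\qquad K^q_{\ba}=h_{I(\ba)}\,(\partial K^{q-1})_{\ba}\quad(0\leq q\leq j-1).
\]
The multiplier $K^q$ lowers the degree of forms by $q+1$. Induction on $q$, using $\partial^2=0$, gives
\begin{equation}\label{eq:K}
dK^q+(-1)^qK^qd=\partial K^{q-1}.
\end{equation}
Expanding the definition, we see that $K^q_{\ba}$ is a signed sum of the products
\begin{equation}\label{eq:mono}
h_{I_{q+1}}\cdots h_{I_1},
\end{equation}
where $(\beta_1,\dots,\beta_{q+1})$ runs over the orderings of $\ba$.

Consider the measurable sections $c^q=K^q\omega$, so that $c^{-1}=\omega$. They satisfy
\begin{equation}\label{eq:zigzag}
dc^q=\partial c^{q-1}\quad(0\leq q\leq j-1),\qquad\partial c^{j-1}=0 .
\end{equation}
The first identity follows from \eqref{eq:K}. For the second, note that $\partial c^{j-1}$ consists of $0$-forms killed by $d$, and that $\zeta\neq0$ almost everywhere.

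For $0<\delta\leq1$, let $c^{q,\delta}_{\ba}$ be the product of $c^q_{\ba}$ with the indicator function of the set $\{\abs{\zeta_{I(\ba)}}\geq\delta\}$. If $I'\subset I$, then $\abs{\zeta_{I'}}\geq\abs{\zeta_I}$. Hence $c^{q,\delta}_{\ba}$ is obtained from $\omega$ by a bounded multiplier.

\begin{lemma}\label{le:weak}
For $0\leq q\leq j-1$, the section $c^q_{\ba}$ is integrable against every smooth form and defines an element of $\Lambda^{j-1-q}\fn^*\otimes\HH^{-j-1}$. Moreover,
\[
\norm{c^q_{\ba}-c^{q,\delta}_{\ba}}_{-j-1}\leq C\delta^{1/4}\norm{\omega}_{j+1}.
\]
\end{lemma}

\begin{proof}
We claim that $\abs{c^q_{\ba}}$ is bounded by a finite sum of terms
\begin{equation}\label{eq:term}
\abs{\omega}\prod_{i\in J}\abs{\zeta_{I_i}}^{-1},
\end{equation}
where each term comes from a sequence $\beta_1,\dots,\beta_j$ with $I_j=I(\ba)$ and a nonempty set $J\subset\{0,\dots,j-1\}$.

If $q\leq j-2$, this follows from \eqref{eq:mono}. We take $J=\{1,\dots,q+1\}$ and extend the ordering by repeating its last entry.

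If $q=j-1$, we use that $\omega$ is closed. Pointwise, $\omega=d\eta$ with $\eta=h_\emptyset\omega$. Since $\eta$ has degree $j-1$, we have $K^{j-1}\eta=0$, and \eqref{eq:K} gives
\[
c^{j-1}=(-1)^{j-1}(\partial K^{j-2})h_\emptyset\,\omega .
\]
This proves the claim with $J=\{0,\dots,j-1\}$.

Put $\theta=1/(2\abs J)$. By \eqref{eq:lower}, the term \eqref{eq:term} is at most
\[
C\abs{\omega}\,x_j^{-1/2}\prod_{i\in J}x_i^{-1+\theta}.
\]
On the set $\{\abs{\zeta_{I(\ba)}}<\delta\}$ we have $x_j\leq C\delta$, so there $x_j^{-1/2}\leq C\delta^{1/4}x_j^{-3/4}$. Both assertions now follow from Lemma~\ref{le:spec}.
\end{proof}

The adjoint of $d$ preserves smooth forms. Therefore the pointwise identities \eqref{eq:zigzag} also hold as identities between distribution vectors.

\subsection{Gluing}
For a \v Cech cochain $c$ with values in distribution vectors, set
\[
(Qc)_{\alpha_1\dots\alpha_q}=\sum_{\alpha_0}Q_{\alpha_0}c_{\alpha_0\alpha_1\dots\alpha_q}.
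\]
Since $\sum_\alpha Q_\alpha=1$, we have $\partial Q+Q\partial=1$. Define
\begin{equation}\label{eq:u}
u=\sum_{q=0}^{j-1}(-1)^qQ(dQ)^qc^q
=\sum_{q=0}^{j-1}(-1)^q\sum_{\ba}B_{\ba}c^q_{\ba},
\end{equation}
where
\[
B_{\ba}=Q_{\alpha_q}\,d\,Q_{\alpha_{q-1}}\,d\cdots d\,Q_{\alpha_0}.
\]

\begin{lemma}\label{le:glue}
We have $du=\omega$.
\end{lemma}

\begin{proof}
Set $z^{j-1}=c^{j-1}$, and define $z^{q-1}=c^{q-1}-dQz^q$ for $1\leq q\leq j-1$. Then $dz^q=dc^q$ for each $q$.

We show by descending induction that $\partial z^q=0$. For $q=j-1$ this is part of \eqref{eq:zigzag}. If $\partial z^q=0$, then $\partial Qz^q=z^q$, and so
\[
\partial z^{q-1}=\partial c^{q-1}-dz^q=dc^q-dz^q=0 .
\]

Thus $z^0_\alpha$ does not depend on $\alpha$, and it equals $Qz^0=u$. Finally, $du=dc^0_\alpha=\omega$.
\end{proof}

\subsection{Regularity}
Define $u^\delta$ by \eqref{eq:u}, with $c^{q,\delta}$ in place of $c^q$. By Lemmas~\ref{le:part} and~\ref{le:weak},
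\begin{equation}\label{eq:weak}
\norm{u-u^\delta}_{-\sigma_1}\leq C(1+\abs\psi)^j\delta^{1/4}\norm{\omega}_{j+1}.
\end{equation}

\begin{lemma}\label{le:strong}
For all $s\geq0$ and $0<\epsilon<1$,
\[
\norm{u^\delta}_s\leq C_{s,\epsilon}(1+\abs\psi)^j\delta^{-\epsilon}\norm{\omega}_{s+\sigma_1}.
\]
\end{lemma}

\begin{proof}
We first show that $B_{\ba}$ turns regularity along any one of the vectors $Y_{\alpha_i}$ into full regularity. Let $Y=Y_{\alpha_i}$, and write $B_{\ba}=B'Q_{\alpha_i}B''$. We have
\[
Y^lB''=\sum_{n\leq l}\binom ln\ad_Y^n(B'')\,Y^{l-n}.
\]
By Lemma~\ref{le:part}(1), the operators $B'$ and $\ad_Y^n(B'')$ lose at most $j(D+2)$ derivatives, whatever the value of $n$. Each factor $d$ contributes at most $C(1+\abs\psi)$ to the norm. Lemma~\ref{le:part}(2) therefore gives
\begin{equation}\label{eq:B}
\norm{B_{\ba}v}_s\leq C_s(1+\abs\psi)^j\sum_{l\leq s+\sigma_1}\norm{Y^lv}_{-j-1}.
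\end{equation}

Now let $T$ be one of the products \eqref{eq:mono}, multiplied by the indicator function of $\{\abs{\zeta_{I(\ba)}}\geq\delta\}$. It is a bounded multiplier, and it depends only on the restriction of $\xi$ to $\fn_{I_1}$. Hence it commutes with $\pi(\exp tY)$ for $Y=Y_{\beta_1}$, and so $Y^lT\omega=TY^l\omega$.

If $q+1<j$, extend the ordering by repeating its last entry. By \eqref{eq:lower},
\[
\abs T\leq\delta^{-\epsilon}\prod_{i=1}^{q+1}\abs{\zeta_{I_i}}^{-1+\epsilon/j}
\leq C\delta^{-\epsilon}\prod_{i=1}^{q+1}x_i^{-1+\epsilon/j}.
\]
Lemma~\ref{le:spec} then yields
\[
\norm{Y^lT\omega}_{-j-1}\leq C_{l,\epsilon}\,\delta^{-\epsilon}\norm{\omega}_{l+j+1}.
\]
Since $\beta_1$ is an entry of $\ba$, we may apply \eqref{eq:B} to $v=T\omega$. Summing over the finitely many terms proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{po:twist}]
Fix $s\geq0$. Put $\vartheta=1/(s+1+\sigma_1)$ and $\epsilon=\vartheta/8$, and let $w_n=u^{2^{-n-1}}-u^{2^{-n}}$. We interpolate between \eqref{eq:weak} and Lemma~\ref{le:strong} at order $s+1$:
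\[
\norm{w_n}_s\leq\norm{w_n}_{-\sigma_1}^{\vartheta}\norm{w_n}_{s+1}^{1-\vartheta}
\leq C_s(1+\abs\psi)^j\,2^{-n\vartheta/8}\norm{\omega}_{s+1+\sigma_1}.
\]
Therefore the series $u^1+\sum_{n\geq0}w_n$ converges in $\HH^s$, and by \eqref{eq:weak} its sum is $u$. The cochain $u$ is linear in $\omega$ and does not depend on $s$. By Lemma~\ref{le:glue}, we may take $h_\psi\omega=u$ and $\sigma=\sigma_1+1$.
\end{proof}

\section{Proof of Theorem~\ref{th:crit}}
We now return to the differential $d$ of the group $A$. In the coordinates $\xi_l=\xi(Z_l)$, it is exterior multiplication by the vector $\rho(\xi)$ with entries
\[
\rho_l=e^{i\xi_l}-1\quad(l\leq a),\qquad\rho_l=i\xi_l\quad(l>a).
\]
The zero set of $\rho$ is $\mathcal Z=2\pi\ZZ^a\times\{0\}$.

Choose smooth functions $\chi$ and $\tilde\chi$ supported in the unit ball, with $\chi=1$ near $0$ and $\tilde\chi=1$ on the support of $\chi$. For $\psi\in\mathcal Z$, let $\chi_\psi$ and $\tilde\chi_\psi$ be their translates to $\psi$. Put $\chi_\infty=1-\sum_{\psi\in\mathcal Z}\chi_\psi$.

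Let $\omega\in C^j$ be a cocycle. Away from $\mathcal Z$ we can divide directly. The cochain
\[
u_\infty=\chi_\infty\abs\rho^{-2}\iota(\bar\rho)\,\omega
\]
satisfies $du_\infty=\chi_\infty\omega$. By Lemma~\ref{le:mult}, $\norm{u_\infty}_s\leq C_s\norm{\omega}_s$.

Now let $\psi\in\mathcal Z$. On the unit ball about $\psi$, we have
\[
\rho_l(\xi)=e_l(\xi-\psi)\,(\xi_l-\psi_l),
\]
where $e_l$ is smooth, nowhere zero, and independent of $\psi$. Let $E_\psi$ be the automorphism of the exterior algebra induced by the diagonal matrix with entries $e_l(\xi-\psi)$. On sections supported in this ball, $dE_\psi=E_\psi d_\psi$. Hence $\omega_\psi=E_\psi^{-1}\chi_\psi\omega$ is $d_\psi$-closed, and
\[
u_\psi=E_\psi\tilde\chi_\psi\,h_\psi\omega_\psi
\qquad\text{satisfies}\qquad du_\psi=\chi_\psi\omega .
\]

Let $M\geq j+k+1$ be even. Apply Lemma~\ref{le:mult} to the multiplier $E_\psi^{-1}\chi_\psi(1+\abs\xi^2)^{-M/2}$ and the vector $(1+\abs\xi^2)^{M/2}\omega$. This gives
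\[
\norm{\omega_\psi}_s\leq C_s(1+\abs\psi)^{-M}\norm{\omega}_{s+M}.
\]
The same argument shows that $\sum_\psi\chi_\psi\omega$ converges in every Sobolev norm. By Proposition~\ref{po:twist} and Lemma~\ref{le:mult},
\[
\norm{u_\psi}_s\leq C_s(1+\abs\psi)^{-k-1}\norm{\omega}_{s+\sigma+M}.
\]
Thus $h\omega=u_\infty+\sum_{\psi\in\mathcal Z}u_\psi$ converges in every Sobolev norm and satisfies \eqref{eq:main}, with $\sigma+M$ in place of $\sigma$. \qed

\section{Proof of Theorem~\ref{th:main}}
By Theorem~\ref{th:crit}, it suffices to verify $(\mathrm R_j)$ for $1\leq j<m$. In each case we choose the roots in the order $\gamma_j,\gamma_{j-1},\dots,\gamma_0$. The root $\gamma_i$ has to be orthogonal to the $j-i$ roots already chosen, and $X_{\gamma_i}$ has to commute with $i$ given basis vectors.

\subsection{Case (a)}
Take the basis formed by the $E_{ab}$ with $a\neq b$ and the $E_{aa}-\frac1nI$ with $a<n$. The matrix $E_{ab}$ commutes with $E_{cd}$ if $c\neq b$ and $d\neq a$, and this includes the case $a=b$. So each basis vector excludes at most one row and one column of the block.

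Two roots of the block are orthogonal exactly when they lie in different rows and different columns. In total, $\gamma_i$ must avoid at most $j$ rows and $j$ columns. This is possible because $j<\min(p,q)$.

\subsection{Case (b)}
Let $\bar\fn$ be the opposite nilradical. Since $\fg$ is simple, $\fg=\fn\oplus[\fn,\bar\fn]\oplus\bar\fn$. We can therefore choose a basis among the vectors
\[
X_\gamma,\qquad[X_\gamma,X_{-\beta}],\qquad X_{-\beta}\qquad(\beta,\gamma\in\Psi).
\]
If $\gamma'\in\Psi$ is orthogonal to $\beta$, then $X_{\gamma'}$ commutes with all three of these vectors. So each basis vector imposes at most one orthogonality condition. It remains to see that any $m-1$ roots of $\Psi$ have a common orthogonal root in $\Psi$.

In type $A$, this is the count made in case (a). For $\Psi=\{e_a+e_b:a<b\}$ in type $D_n$, we have $m=\lfloor n/2\rfloor$, and $m-1$ roots leave at least two indices unused.

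For $\Psi=\{e_1\pm e_b:b>1\}$ in type $D_n$, and for type $E_6$, we have $m=2$. The assertion holds because the Weyl group of the Levi factor is transitive on $\Psi$.

In type $E_7$, we have $m=3$. The $27$ roots of $\Psi$ correspond to the lines on a cubic surface, and two roots are orthogonal when the lines meet. Any two of these lines are met by a third.

Up to automorphisms, these are all the abelian nilradicals in the groups under consideration.

\subsection{Case (c)}
We choose the $\gamma_i$ among the $r$ given orthogonal roots. For the basis we take all the root vectors, the coroots of the $r$ given roots, and a basis of their common kernel in the Cartan subalgebra.

By Bessel's inequality, a root is non-orthogonal to at most $c=4$ of the given roots. In type $A$ we may take $c=2$. Hence each basis vector excludes at most $c$ of them, and $\gamma_i$ must avoid at most $ci+(j-i)\leq cj$ roots. This is possible because $cj<r$. \qed

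\section{Proof of Theorem~\ref{th:sharp}}
The automorphism $g\mapsto{}^tg^{-1}$ exchanges rows and columns and preserves $SL(n,\ZZ)$. So we may assume that $q\leq p$, and then $m=q$. Since $n\geq3$, we have $n-q\geq2$.

In $\pi_t$, the matrix $E_{ab}$ acts as $-x_b\partial_{x_a}$. The Lie algebra differential of $\fn$ is therefore
\[
d_{\fn}=-\sum_{b\in\mathcal C}x_b\Theta_b,\qquad
\Theta_b=\sum_{a\in\mathcal R}E_{ab}^*\wedge\partial_{x_a}.
\]
The operators $\Theta_b$ anticommute, and each has square zero. Write $\mathcal C=\{b_1,\dots,b_q\}$. Let $f$ be a smooth function on $\RR^n\setminus\{0\}$ that has parity $(-1)^q$ and is homogeneous of degree $q-n/2-it$. Then
\[
\omega_f=\Theta_{b_1}\cdots\Theta_{b_q}f
\]
belongs to $C^q$, and $d_{\fn}\omega_f=0$.

We transfer this cocycle to $A$. Put $\epsilon_l=\int_0^1\pi_t(\exp\tau Z_l)\,d\tau$ for $l\leq a$, and $\epsilon_l=1$ for $l>a$, so that $\mathcal L_l=\epsilon_lZ_l$. Let $E$ act on the coefficient of $Z_{l_1}^*\wedge\dots\wedge Z_{l_q}^*$ by $\epsilon_{l_1}\cdots\epsilon_{l_q}$, and similarly in the other degrees. Then $dE=Ed_{\fn}$, so $E\omega_f$ is a cocycle for $A$.

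The group $N$ fixes every point of $\Sigma=\{x:x_b=0\text{ for all }b\in\mathcal C\}$. Consequently every coboundary vanishes on $\Sigma\setminus\{0\}$, and $E\omega_f=\omega_f$ there.

Fix $a_0\in\mathcal R$ and an index $c\notin\mathcal C\cup\{a_0\}$. The coefficient of $E_{a_0b_1}^*\wedge\dots\wedge E_{a_0b_q}^*$ in $\omega_f$ is $\partial_{x_{a_0}}^qf$. On the hyperplane $x_c=1$, we can prescribe $f$ to be any smooth function with compact support. Choose a sequence $f_1,f_2,\dots$ for which the restrictions of $\partial_{x_{a_0}}^qf_\nu$ to $\Sigma\cap\{x_c=1\}$ are linearly independent. The classes of the $E\omega_{f_\nu}$ are then linearly independent. This proves the first assertion.

For the second assertion, recall that $L_0^2(SL(n,\RR)/SL(n,\ZZ))$ contains $\int_{[1,2]}^\oplus\pi_t\,dt$ as a subrepresentation. It is realized by the Eisenstein series induced from characters of the stabilizer of a line \cite{L}.

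Extend the same functions $f_\nu$ from the hyperplane $x_c=1$, using the homogeneity that corresponds to each $t\in[1,2]$. The resulting cocycles have Sobolev norms bounded uniformly in $t$, so they define smooth cocycles in the direct integral. Suppose that a nontrivial linear combination of them had a smooth primitive. The components of that primitive would be smooth for almost every $t$, which contradicts the first part. \qed

\section{Proofs of Corollaries~\ref{cor:split} and~\ref{cor:over}}

\subsection{Proof of Corollary~\ref{cor:split}}
We argue by induction on $\dim F$. Since $N$ acts unipotently, there is a submodule $F'$ of codimension one such that $F/F'$ is trivial.

Let $\omega$ be a cocycle with coefficients in $\HH^\infty\otimes F$. Apply Theorem~\ref{th:main} to its image in $\HH^\infty\otimes F/F'$. Lift the primitive to a cochain $u'$, using a fixed linear section of $F\to F/F'$. Then $\omega-du'$ is a cocycle with coefficients in $\HH^\infty\otimes F'$, and the induction hypothesis applies to it. Each step loses a fixed number of derivatives. This proves the first assertion.

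Now let $1\leq j\leq m-2$, and let $\omega$ be any $j$-cochain. Then $d\omega$ is a cocycle of degree $j+1<m$. Put $\eta=h\,d\omega$. The cochain $\omega-\eta$ is closed, so we may put $u=h(\omega-\eta)$. The estimates follow from the first assertion, after enlarging $\sigma$. \qed

\subsection{Proof of Corollary~\ref{cor:over}}
By the Howe--Moore theorem and the filtration of $F$ used above, the cohomology of $A$ also vanishes in degree zero.

For (1), we use the Hochschild--Serre spectral sequence of the subalgebra $\fn\subset\fh$, which does not require $\fn$ to be an ideal \cite{HS}. Its first page is
\[
E_1^{p,q}=H^q\bigl(\fn,\HH^\infty\otimes F\otimes\Lambda^p(\fh/\fn)^*\bigr).
\]
The algebra $\fn$ acts nilpotently on the finite dimensional factors. By Corollary~\ref{cor:split} with $A=N$, this page vanishes for $q<m$. Hence the cohomology of $\fh$ vanishes below degree $m$.

For (2), let $A$ be the given lattice of $N$. The Lyndon--Hochschild--Serre spectral sequence has
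\[
E_2^{p,q}=H^p\bigl(\Lambda/A,H^q(A,\HH^\infty)\bigr),
\]
and this vanishes for $q<m$ by Theorem~\ref{th:main}. \qed

\end{document}
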